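\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\widetilde{G}}
\newcommand{\mg}{m_{\widetilde{G}}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\Fs}{\slashed{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ord}{\mathcal{O}}

\title{Scattering of massive gauge bosons into gravitinos\\ and softly broken supersymmetry from tree unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single gravitino production is studied at the tree level in a general renormalizable gauge theory in the broken phase. No supersymmetry is assumed, and the gravitino has the most general coupling of dimension five or less. We prove that the $2\to2$ amplitudes grow at most quadratically with the energy if and only if this coupling is gauge invariant. In a theory that does not split into decoupled sectors, they grow at most linearly if and only if, in addition, the fields form $N=1$ multiplets, the gauge and Yukawa couplings are supersymmetric, and the gravitino couples to the supercurrent. The $2\to3$ amplitudes then fix the quartic potential, so that only soft breaking survives. When the Dynkin indices of bosons and fermions do not match, an exact sum rule bounds the scale of unitarity violation for any choice of Yukawa couplings. We explain the anomalous terms once reported in WW scattering, and give the leading result for $W^+W^-\to\widetilde\chi^0_i\,\g$ for an arbitrary MSSM spectrum.
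\end{abstract}

\section{Introduction}

When local supersymmetry is broken, the gravitino $\g$ absorbs the goldstino and acquires a mass $\mg$. Its states of helicity $\pm1/2$ then interact with a strength set by
\begin{equation}
\Lambda^2=\sqrt3\,\mg M_P ,
\end{equation}
where $M_P$ is the reduced Planck mass \cite{equiv}. A light gravitino can therefore be produced copiously, and the energy dependence of its production matters both for colliders and for Cosmology. In unbroken gauge theories the $2\to2$ amplitudes with one gravitino grow as $E$. The term in $E^2/\Lambda^2$ suggested by power counting cancels by supercurrent conservation \cite{BR}. The calculations of the thermal abundance rest on this behaviour \cite{BBB,PS,RS}.

Ferrantelli \cite{Ferr} considered the fusion of two \emph{massive} W bosons into a gravitino and a gaugino. He found in the squared amplitude the term
\begin{equation}
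\frac{-t(s+t)}{3M_P^2\mg^2},
\label{anom}
\end{equation}
which contains no supersymmetry breaking parameter. Higgs exchange did not remove it, and added a term proportional to $s^3/(m_W^2\mg^2)$. Luo, Olive and Peloso \cite{LOP} then showed that both terms are absent in the MSSM. They extended the goldstino Lagrangian of Ref.~\cite{LW} to the broken phase, obtained the high energy cross section in two limits of the spectrum, and treated the general case numerically. Softly broken supersymmetry is thus \emph{sufficient} for the cancellation.

In this paper, we prove that it is also \emph{necessary}. The model for such a statement is the derivation of spontaneously broken gauge theories from tree unitarity \cite{CLT}. For a massless particle of helicity $3/2$, unbroken supersymmetry follows from soft limits \cite{GP} or from consistent factorization \cite{MR}, and Trott has extended this argument to massive matter \cite{Trott}. Those arguments rely on the gravitino being massless. For a massive gravitino, the unitarity of gravitino--gravitino scattering has been used to study and reconstruct the graviton and supersymmetry breaking sectors \cite{AGR,GK}. To our knowledge, the consequences for a general matter sector, with arbitrary masses and Higgs mechanism, have not been derived.

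We take any renormalizable gauge theory in any vacuum, assuming only that it does not split into decoupled sectors. A massive gravitino is coupled to it through any non vanishing combination of operators of dimension five or less. For the tree amplitudes with one gravitino, at fixed angles, we prove the following.
\begin{itemize}
\item[(i)] All $2\to2$ amplitudes are $\Ord(E^2)$ if and only if the coupling is invariant under the full gauge group. Otherwise at least one of them grows as $E^3$ or faster.
\item[(ii)] They are all $\Ord(E)$ if and only if, in addition, the fields form $N=1$ vector and chiral multiplets, the gauge and Yukawa couplings are supersymmetric, and the gravitino couples to a constant multiple of the supercurrent.
\item[(iii)] The amplitudes with $n$ legs are $\Ord(E^{5-n})$ for all $n$ if and only if, in addition, the quartic scalar couplings are supersymmetric. It is enough to test $n=4$ and $n=5$.
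\end{itemize}
The rate $E^{5-n}$ is that of an ordinary dimension five interaction, with no enhancement from longitudinal states. The masses and the cubic scalar couplings remain free, so (iii) singles out exactly the softly broken theories. We also find a sum rule, Eq.~(\ref{sumrule}), which turns a mismatch between bosons and fermions into an upper bound on the scale of unitarity violation, Eq.~(\ref{bound}).

The article is arranged in the following way. In Section 2 we classify the couplings, prove (i), and compute the terms in $E^2$. In Section 3 we solve the conditions for their cancellation, which proves (ii) and (iii), and derive the sum rule. Section 4 returns to WW scattering. There we identify the origin of the terms found in \cite{Ferr} and obtain Eq.~(\ref{mssm}), which contains both limits of \cite{LOP}. The divergence of the current is computed in the Appendix.

\section{Gravitino production in a general theory in the broken phase}

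We use the two-component conventions of Ref.~\cite{DHM}, with metric $(+,-,-,-)$. The matter sector contains the gauge fields $A^a_\mu$ of a compact algebra, real scalars $\phi_A$ and Weyl fermions $\chi_I$:
\begin{equation}
\mathcal L=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12D_\mu\phi\cdot D^\mu\phi+i\chi^\dagger\bar\sigma^\mu D_\mu\chi-\tfrac12\left[\chi\cdot\ms(\phi)\chi+{\rm h.c.}\right]-V(\phi).
\label{lag}
\end{equation}
Here $\ms(\phi)=\ms+Y(\phi)$ is a symmetric matrix, $Y(\phi)=Y_A\phi_A$, and $V$ has degree at most four. A dot is the bilinear contraction of flavour indices, and a bar on a coupling is complex conjugation. The covariant derivative is $\partial_\mu+A^a_\mu\Theta_a$ on the scalars and $\partial_\mu+A^a_\mu T_a$ on the fermions. The $\Theta_a$ are real and antisymmetric, the $T_a$ are anti-Hermitian, and $[T_a,T_b]=f_{abc}T_c$. The gauge couplings are included in these tensors.

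We assume that the theory is \emph{connected}. This means that $f,\Theta,T,Y$ are not all zero, and that there is no orthogonal splitting of the fields into two non empty sets with no component of these tensors linking the two. The MSSM is an example.

The vacuum $v$ is any stationary point of $V$ without tachyons, and we write $\phi=v+\varphi$. The broken generators are chosen so that $\Theta_av=m_an_a$, where $m_a$ are the vector masses and the Goldstone directions $n_a$ are orthonormal. In the unitarity gauge the massive vectors are called $W^a_\mu$ and the physical scalars $h_A$.

The gravitino is a neutral Majorana field with $\mg>0$ and
\begin{equation}
\mathcal L_{int}=\kappa\,\psi_\mu J^\mu+{\rm h.c.},\qquad \kappa=\frac1{\sqrt2M_P}.
\end{equation}
The current $J^\mu$ is any polynomial of dimension at most $7/2$ in the unitarity gauge fields and their derivatives. We require only Lorentz covariance and invariance under the \emph{unbroken} gauge group, and work to first order in $\kappa$.

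The gravitino wave function $\zeta_\mu$ obeys $\zeta_\mu\sigma^\mu=0$ and $p^\mu\zeta_\mu=0$. Hence terms of the form $\sigma^\mu(\dots)$ or $\partial^\mu(\dots)$ drop out, and these include all terms with a single field. At first order we may also use the field equations. By its dimension, each term of $J^\mu$ contains exactly one fermion.
\begin{itemize}
\item If the fermion is $\chi$, the identity $\sigma^\nu\bar\sigma^\mu=2\eta^{\mu\nu}-\sigma^\mu\bar\sigma^\nu$ removes all the sigma matrices. An integration by parts leaves $\chi W^\mu$, $\chi D^\mu h$ and $\chi W^\mu h$.
\item If it is $\chi^\dagger$, the sigma matrices and $\epsilon$ tensors reduce in the same way to a single $\sigma_\nu$. The operator $\sigma_\nu(D^\nu\chi^\dagger)W^\mu$ is eliminated by the fermion equation of motion. So is $\sigma_\nu\chi^\dagger D^\nu W^\mu$ after an integration by parts, since the Dirac equation of the gravitino turns the extra term into the conjugate of $\mg\psi_\mu\chi W^\mu$. What remains is $\sigma_\nu\chi^\dagger F^{\mu\nu}$ and $\sigma_\nu\chi^\dagger W^\mu W^\nu$.
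\end{itemize}
The most general coupling is therefore
\begin{align}
J^\mu&=S^\mu[Q,R]+\rho_{IaA}\,\chi_IW^{a\mu}h_A+\tau_{Iab}\,\sigma_\nu\chi^\dagger_IW^{a\mu}W^{b\nu},
\label{J}\\
S^\mu[Q,R]&=\sigma^\nu\bar\sigma^\mu\chi\cdot QD_\nu\phi+\tfrac i2\Fs^a\sigma^\mu\chi^\dagger\cdot R_a
\;\simeq\;2\chi\cdot QD^\mu\phi-2iF^{a\mu\nu}\sigma_\nu\chi^\dagger\cdot R_a .
\label{S}
\end{align}
Here $\Fs=\sigma^\rho\bar\sigma^\nu F_{\rho\nu}$, and $\simeq$ means equality up to terms $\sigma^\mu(\dots)$. The complex matrices $Q_{IA}$ and $R_{Ia}$ are arbitrary apart from the unbroken symmetry. The vertex $\psi_\mu\chi W^{a\mu}$ is contained in $S^\mu$, with coefficient $2m_aQn_a$. We assume that $Q,R,\rho,\tau$ are not all zero.

In the high energy limit all momenta scale with $E$ at fixed masses, away from soft and collinear configurations. The number $n$ of legs includes the gravitino. We need three standard facts.

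First, for an outgoing gravitino of helicity $+1/2$,
\begin{equation}
\zeta_\mu=\sqrt{\frac23}\,\frac{p_\mu}{\mg}\,y+\Ord(\sqrt E),
\label{wave}
\end{equation}
where $y=\Ord(\sqrt E)$ is the spinor of an outgoing fermion of helicity $+1/2$. For the other three helicities $\zeta_\mu=\Ord(\sqrt E)$. The conjugate coupling acts in the same way on helicity $-1/2$, and need not be discussed separately.

Second, a tree matrix element of a local operator is found by evaluating it on the perturbative classical solution generated by the external plane waves \cite{BB}. If the operator is gauge invariant, these waves may be changed by a linearized gauge transformation. In the 't Hooft--Feynman gauge, this replaces a longitudinal $W^a$ exactly by a scalar with wave function $\pm in_a$, plus a vector with polarization $\epsilon_L-k/m_a=\Ord(m_a/E)$ \cite{CLT,ET}. At leading order, the longitudinal bosons and the physical scalars thus probe all the directions of $\varphi$.

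Third, after this replacement ordinary power counting applies to the matter diagrams. Consider a monomial in $A,\varphi,\chi$ and derivatives, with dimension $d$ and $r\ge2$ fields. Its matrix element with $n-1$ matter particles is $\Ord(E^{d-n+1})$. It is a contact term if $r=n-1$, and it vanishes if $r>n-1$.

For the process $1+2\to3+\g$ we set $t=(k_1-p)^2$ and $u=(k_2-p)^2$. Leading terms are written with massless spinors $|i\rangle$ and $|i]$, where $y\to\langle p|$ and $|\langle ij\rangle|^2=|[ij]|^2=2|k_i\cdot k_j|$. For one of the two helicities of a transverse vector $\Fs=2\sqrt2\,|1\rangle\langle1|$ up to a phase, and for the other $\Fs=0$.

\subsection{The longitudinal W bosons and gauge invariance}

Following \cite{CLT}, we write $J^\mu$ in a general gauge by setting $\phi=e^{\xi^a\Theta_a}(v+h)$, with $\xi^a=n_a\cdot\varphi/m_a+\Ord(\varphi^2)$. The unitarity gauge fields are obtained by rotating $\chi$, $D_\mu\phi$ and $F_{\mu\nu}$ with $e^{-\xi}$. In particular $W^a_\mu=A^a_\mu+\partial_\mu\xi^a+\dots$ The result is a gauge invariant operator, whose expansion is
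\begin{align}
J^\mu={}&S^\mu[Q,R]+\xi^aS^\mu[\delta_aQ,\delta_aR]+\rho_{IaA}\,\chi_Ih_A\,\partial^\mu\xi^a\nonumber\\
&+\tau_{Iab}\,\sigma_\nu\chi_I^\dagger(A^a+\partial\xi^a)^\mu(A^b+\partial\xi^b)^\nu+\dots,
\label{stuck}\\
\delta_aQ={}&\bar T_aQ-Q\Theta_a,\qquad \delta_aR_b=T_aR_b-f_{abc}R_c .\nonumber
\end{align}
The omitted terms have dimension $7/2$, or contain at least four fields. By power counting and Eq.~(\ref{wave}), they and $S^\mu[Q,R]$ contribute at most $\Ord(E^2)$ to a $2\to2$ amplitude. Any faster growth comes from the displayed contact terms.

For two longitudinal bosons, the last term gives an amplitude proportional to
\begin{equation}
\langle p|k_1|3]\,\left(t\,\tau_{I12}-u\,\tau_{I21}\right).
\end{equation}
This is of order $E^4$, and it vanishes at all angles only if $\tau=0$.

Let now $\tau=0$. For a transverse vector $b$ with momentum $k_1$ and a longitudinal $W^a$, the only term of order $E^3$ is proportional to $\langle p1\rangle^2[p3]\,\delta_aR_b$. Its absence requires $\delta_aR=0$.

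The remaining terms of dimension $9/2$ have the form $G_{IAB}\,\chi_I\varphi_A\partial^\mu\varphi_B$, with
\begin{equation}
G_{IAB}=\sum_a\frac1{m_a}\left[2(n_a)_A(\delta_aQ)_{IB}+\rho_{IaA}(n_a)_B\right].
\label{G}
\end{equation}
They give an amplitude proportional to $\langle p3\rangle(u\,G_{I12}+t\,G_{I21})$, of order $E^3$, which vanishes only if $G=0$. Taking the index $A$ along a Goldstone direction gives $\delta_aQ=0$. Taking it along a physical direction gives $\rho=0$.

The growth is therefore slower than $E^3$ only if $J^\mu=S^\mu[Q,R]$ and, for all the generators,
\begin{equation}
\bar T_aQ=Q\Theta_a,\qquad T_aR_b=f_{abc}R_c .
\label{inv}
\end{equation}
Conversely, in this case $J^\mu$ is a gauge invariant polynomial of dimension $7/2$, and the amplitudes are $\Ord(E^{6-n})$. This proves (i). We assume Eq.~(\ref{inv}) from now on.

\subsection{The longitudinal gravitino and the quadratic growth}

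By Eq.~(\ref{wave}), the amplitude for helicity $+1/2$ is, up to a phase,
\begin{equation}
\M=\frac1{\Lambda^2}\,y\,\langle\partial_\mu S^\mu\rangle+\Ord(\kappa E^{5-n}).
\label{master}
\end{equation}
The divergence is computed in the Appendix, and reads
\begin{equation}
\partial_\mu S^\mu=\Delta+\tfrac12\Fs^a\chi\cdot\ms R_a+\chi\cdot U(\phi)-i\partial_\nu\left(\sigma^\nu\chi^\dagger\cdot P(\phi)\right).
\label{div}
\end{equation}
We have defined
\begin{align}
P(\phi)&=\bar\ms Q\phi+\tfrac12\bar Y(\phi)Q\phi,\qquad U(\phi)=\ms(\phi)P(\phi)-Q\nabla V(\phi),
\label{PU}\\
\Delta&=-\tfrac12\A_{JaA}\,\phi_A\Fs^a\chi_J-\tfrac12\W_{IJK}\,\chi_I(\chi_J\chi_K)\nonumber\\
&\quad-\tfrac12\C_{LJK}\,\chi_L(\chi_J^\dagger\chi_K^\dagger)-\tfrac i2\D_{JAB}\,\phi_AD_\nu\phi_B\,\sigma^\nu\chi^\dagger_J ,
\end{align}
where $\W_{IJK}=Q_{IA}Y_{AJK}$. The four relevant tensors are
\begin{equation}
\begin{aligned}
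\A_{JaA}&=(Q\Theta_a)_{JA}-Y_{AJK}R_{Ka},\\
\B_{IJK}&=\W_{IJK}-\W_{JIK},\\
\C_{LJK}&=Q_{LA}\bar Y_{AJK}-2R_{Ja}(T_a)_{KL}-2R_{Ka}(T_a)_{JL},\\
\D_{JAB}&=\bar Y_{AJK}Q_{KB}-\bar Y_{BJK}Q_{KA}-2R_{Ja}(\Theta_a)_{BA}.
\end{aligned}
\label{defects}
\end{equation}

The last two terms of Eq.~(\ref{div}) contain pieces linear in the fields, proportional to $P(v)$. By the fermion equation of motion, however,
\[
\chi\cdot\ms(\phi)P(v)-i\partial_\nu\left(\sigma^\nu\chi^\dagger\cdot P(v)\right)=iA^a_\nu\,\sigma^\nu(\bar T_a\chi^\dagger)\cdot P(v),
\]
which is bilinear and has dimension $5/2$. Since $\nabla V(v)=0$, every remaining term has at least two fields, and power counting applies. The rest of the total derivative can be absorbed in the remainder of Eq.~(\ref{master}), because $y\,\sigma\cdot p$ equals $\mg$ times a dotted spinor.

The terms of dimension $9/2$ are then $\Delta$ and $\chi\cdot U_3(\varphi)$, where $U_3$ is the cubic part of $U$. The second has four fields and does not enter $2\to2$ scattering. The first gives contact terms only, one for each of four different types of external states. With the flavour indices contracted with those of the external particles, the terms of order $E^2$ are
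\begin{equation}
\begin{aligned}
\text{vector, scalar, }\chi:&\quad \Lambda^2|\M|=\sqrt2\,|\A|\sqrt{tu},\\
\chi,\chi,\chi:&\quad \Lambda^2|\M|=\big|\W_{123}\langle p1\rangle\langle23\rangle+\W_{231}\langle p2\rangle\langle31\rangle+\W_{312}\langle p3\rangle\langle12\rangle\big|,\\
\chi,\chi^\dagger,\chi^\dagger:&\quad \Lambda^2|\M|=|\C|\,|\langle p1\rangle[23]|=|\C|\,|t|,\\
\text{scalar, scalar, }\chi^\dagger:&\quad \Lambda^2|\M|=|\D|\,|\langle p|k_1|3]|=|\D|\sqrt{tu}.
\end{aligned}
\label{E2}
\end{equation}
The Schouten identity is the only linear relation among the three structures in the second line. That amplitude thus vanishes exactly when $\W$ is totally symmetric, that is, when $\B=0$.

In short, for a gauge invariant coupling all $2\to2$ amplitudes are $\Ord(E)$ if and only if
\begin{equation}
\A=\B=\C=\D=0 .
\label{cond}
\end{equation}
These conditions contain neither the masses nor the vacuum. The breaking of the gauge symmetry can neither create the quadratic growth nor remove it.

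\section{Cancellation of the growth and supersymmetry}

We now solve Eqs.~(\ref{cond}), starting from the non negative Hermitian matrices
\begin{equation}
H_S=Q^\dagger Q+Q^T\bar Q,\qquad H_F=\bar QQ^T+2RR^\dagger,\qquad H_V=2R^\dagger R .
\end{equation}
They act on the scalars, on the fermions and on the vectors. They play the role that the anticommutator of two supercharges has in Refs.~\cite{HLS,GP}, but no algebra is assumed here.

By Eq.~(\ref{inv}) these matrices commute with the gauge group, and so does $Q^\dagger Q$. By Schur's lemma, $H_V$ is a real multiple of the identity on each simple factor, and does not mix it with the rest of the algebra.

Let $\Xi_{KbA}=\bar Y_{AKJ}\bar R_{Jb}$. Contracting the last two tensors in Eq.~(\ref{defects}) with $\bar R$ gives the identities
\begin{align}
\bar R_{Jb}\D_{JAB}&=\Xi_{KbA}Q_{KB}-\Xi_{KbB}Q_{KA}-(H_V)_{ba}(\Theta_a)_{BA},
\label{RD}\\
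\bar R_{Jb}\C_{LJK}&=Q_{LA}\Xi_{KbA}-(H_V)_{ba}(T_a)_{KL}+2(T_bRR^\dagger)_{KL}.
\label{RC}
\end{align}
In the second we have used $R_aR_b^\dagger T_a=-f_{abc}R_aR_c^\dagger=-T_bRR^\dagger$, which follows from Eq.~(\ref{inv}).

\subsection{The multiplets and the Yukawa couplings}

Assume that Eqs.~(\ref{cond}) hold. From $\A=0$ we get $\Xi_{KbA}=(\bar Q\Theta_b)_{KA}=(T_b\bar Q)_{KA}$. Eqs.~(\ref{RD}) and (\ref{RC}) become
\begin{equation}
(H_V)_{ba}\Theta_a=H_S\Theta_b,\qquad (H_V)_{ba}T_a=T_bH_F .
\label{univ1}
\end{equation}
There is a similar relation for the Yukawa couplings:
\begin{equation}
(H_S)_{AB}Y_{BJK}=\bar Q_{LA}\W_{LJK}+2\bar R_{Ja}(Q\Theta_a)_{KA}+2\bar R_{Ka}(Q\Theta_a)_{JA}=(Y_AH_F)_{JK}.
\label{univ2}
\end{equation}
The first equality follows from the conjugate of $\C=0$ and from $\bar T_aQ=Q\Theta_a$. For the second, write
\[
(Y_AH_F)_{JK}=Y_{AJL}\bar Q_{LB}Q_{KB}+2Y_{AJL}R_{La}\bar R_{Ka}.
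\]
The conjugate of $\D=0$ turns the first term into $\W_{KJL}\bar Q_{LA}+2\bar R_{Ja}(Q\Theta_a)_{KA}$, and $\W$ is symmetric since $\B=0$. The second term is fixed by $\A=0$.

Next we show that $H_V$ is real. Its imaginary part is supported on the abelian factors. The right hand sides of Eqs.~(\ref{univ1}) are respectively real and anti-Hermitian, so the generators $({\rm Im}\,H_V)_{ba}$ act trivially on all scalars and fermions. If one of them were non zero, it would define a decoupled vector, which connectedness excludes.

We can therefore diagonalize $H_S$, $H_F$ and $H_V$ in orthonormal bases of fields. By Eqs.~(\ref{univ1}) and (\ref{univ2}), a component of $\Theta$, $T$ or $Y$ is non zero only if its three indices have the same eigenvalue. The same holds for $f_{abc}$, because $H_V$ commutes with the adjoint action. In a connected theory there is then a single eigenvalue, which is positive because the coupling is not zero. Absorbing it into $\kappa$, we obtain
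\begin{equation}
H_S=1,\qquad H_F=1,\qquad H_V=1 .
\label{H1}
\end{equation}

These equations organize the fields into multiplets. The last one says that $\sqrt2R$ is an isometry. The second then says that $\bar QQ^T$ is the projector orthogonal to its range. In particular $(Q^TR)^\dagger Q^TR=R^\dagger\bar QQ^TR=0$, and hence $QQ^\dagger Q=Q$. Multiplying $H_S=1$ by $Q$ on the left now gives $QQ^T\bar Q=0$, so that $QQ^T(QQ^T)^\dagger=0$. Therefore
\begin{equation}
Q^TR=0,\qquad QQ^T=0 .
\label{nil}
\end{equation}
Define
\begin{equation}
\lambda^a=-i\sqrt2\,R_a^\dagger\chi,\qquad \psi=\bar QQ^T\chi,\qquad z=\bar Q\phi .
\label{mult}
\end{equation}
The $\lambda^a$ are one canonical fermion for each gauge boson, in the adjoint representation. The $\psi$ are the remaining fermions. By Eqs.~(\ref{H1}) and (\ref{nil}), the map $\phi\mapsto z$ is a bijection onto the flavour space of the $\psi$, with inverse $\phi=Q^Tz+Q^\dagger\bar z$ and $|z|^2=\phi\cdot\phi/2$. By Eq.~(\ref{inv}), $z$ and $\psi$ are in the same representation. The fields thus form vector multiplets $(A,\lambda)$ and chiral multiplets $(z,\psi)$.

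Moreover, Eq.~(\ref{univ2}) now determines the Yukawa couplings. The tensor $\W$ is symmetric and gauge invariant, and it has no gaugino components since $Q^TR=0$. Writing $T_a=ig_a\mathsf t_a$ with Hermitian $\mathsf t_a$, we find
\begin{equation}
\tfrac12\chi\cdot Y(\phi)\chi=\tfrac12\W_{LJK}\,z_L\psi_J\psi_K+\sqrt2\,g_a\,\lambda^a\,z^\dagger\mathsf t_a\psi .
\label{yuk}
\end{equation}
These are the Yukawa couplings of the supersymmetric gauge theory with superpotential $\W_3=\frac16\W_{IJK}z_Iz_Jz_K$. Up to terms $\sigma^\mu(\dots)$ and phase conventions, Eq.~(\ref{S}) is its supercurrent \cite{Martin}.

Conversely, for a theory with such multiplets, Eq.~(\ref{mult}) defines $Q$ and $R$ obeying Eqs.~(\ref{inv}), (\ref{H1}) and (\ref{nil}). Insert Eq.~(\ref{yuk}) into Eq.~(\ref{defects}). Then $\A=0$ follows from $Q^TR=0$, and $\B=0$ from $QQ^T=0$. Similarly $\C=0$ follows from $QQ^\dagger=1-2\bar RR^T$ and the antisymmetry of $f_{abc}$, and $\D=0$ from $H_S=1$. This is the usual conservation of the supercurrent, and it completes the proof of (ii).

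\subsection{The scalar potential and higher multiplicities}

Once $\Delta=0$, the only term of dimension $9/2$ left in Eq.~(\ref{div}) is $\chi\cdot U_3$. Consider an amplitude with three scalars, one fermion and the gravitino. This term contributes $\langle p4\rangle U_3'''/\Lambda^2$, which grows as $E$, while all the other contributions are bounded. The bound $\Ord(E^{5-n})$ for $n=5$ therefore requires $U_3=0$. If $U_3=0$, Eq.~(\ref{master}) gives this bound for every $n$.

Let $D_a=g_az^\dagger\mathsf t_az$. By Eqs.~(\ref{PU}) and (\ref{yuk}), the quadratic part of $P$ is $\overline{\partial\W_3}+iR_aD_a$. We also have $Q\nabla=\partial/\partial z$, and $(T_az)\cdot\partial\W_3=0$ by gauge invariance. It follows that
\begin{equation}
U_3=\frac{\partial}{\partial z}\left(|\partial\W_3|^2+\tfrac12D_aD_a-V_4\right),
\end{equation}
where $V_4$ is the quartic part of $V$. The bracket is real and homogeneous, so $U_3=0$ if and only if $V_4$ is the supersymmetric quartic potential. This proves (iii).

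The fermion mass matrix and the terms of $V$ up to cubic order are unconstrained. They include the standard soft terms, as well as Dirac gaugino masses and non holomorphic trilinear couplings.

\subsection{A sum rule and the scale of unitarity violation}

We now drop Eqs.~(\ref{cond}), keep a gauge invariant coupling, and ask how small the terms in $E^2$ can be made. Let $b$ be a fixed generator of a simple factor with coupling $g$, to which the gravitino couples. We normalize $H_V=1$ on this factor. The gauge boson--gaugino--gravitino vertex then has its supergravity strength, and this defines $\Lambda$. The Dynkin indices of the fermions, of the scalars and of the adjoint are defined by
\begin{equation}
{\rm Tr}\,T_b^\dagger T_b=g^2I_F,\qquad {\rm Tr}\,\Theta_b^T\Theta_b=2g^2I_S,\qquad f_{bcd}f_{bcd}=g^2I_A ,
\end{equation}
with no sum on $b$. The combination $\nu=I_F-I_S-I_A$ vanishes for a supersymmetric spectrum.

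Let $\D^b_{AB}=\sqrt2\bar R_{Jb}\D_{JAB}$ and $\C^b_{LK}=\sqrt2\bar R_{Jb}\C_{LJK}$. These are the coefficients for producing the gaugino $b$ together with the gravitino. Contract Eq.~(\ref{RD}) with $(\Theta_b)_{BA}$, and Eq.~(\ref{RC}) with $(\bar T_b)_{KL}$. With $X=\Xi_{KbA}(Q\Theta_b)_{KA}$, the right hand sides become $2X-2g^2I_S$ and $X-g^2I_F+g^2I_A$. The unknown $X$ can be eliminated:
\begin{equation}
\tfrac12(\Theta_b)_{BA}\D^b_{AB}-(\bar T_b)_{KL}\C^b_{LK}=\sqrt2\,g^2\,\nu .
\label{sumrule}
\end{equation}
This sum rule holds for all Yukawa couplings and all $Q$. The Cauchy--Schwarz inequality gives
\begin{equation}
\tfrac14\sum_{A,B}|\D^b_{AB}|^2+\sum_{L,K}|\C^b_{LK}|^2\;\ge\;\frac{2g^2\nu^2}{2I_S+I_F}.
\label{CS}
\end{equation}

The left hand side is directly constrained by unitarity. As usual \cite{LQT}, we take $s$ well above all masses and expand the leading terms as $\M=16\pi\sum_J(2J+1)a_J\,d^J(\theta)$, where $\theta$ is the scattering angle. The last two lines of Eq.~(\ref{E2}) are proportional to $(1-\cos\theta)/2$ and to $\sin\theta$. They are pure $J=1$ waves with the same final state, and
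\begin{equation}
|a_1^{LK}|=\frac{s\,|\C^b_{LK}|}{48\pi\Lambda^2},\qquad |a_1^{AB}|=\frac{s\,|\D^b_{AB}|}{48\sqrt2\,\pi\Lambda^2}\quad(A<B).
\end{equation}
Unitarity requires the sum of $|a_1|^2$ over these initial states to be at most $1/4$. With Eq.~(\ref{CS}), it follows that tree unitarity can hold only for
\begin{equation}
s\;\le\;\frac{24\pi\Lambda^2}{g\,|\nu|}\,\sqrt{I_S+\tfrac12I_F}\,.
\label{bound}
\end{equation}

If no scalar is in the adjoint of this factor, the bound can be improved. In that case $Q^TR_c=0$ for its generators $c$, by Eq.~(\ref{inv}). Then
\[
R_{Lc}\,\C_{LJK}=-2f_{acd}\left(R_{Ja}R_{Kd}+R_{Ka}R_{Jd}\right)=0,
\]
so the gauginos drop out of the Cauchy--Schwarz step. One may thus replace $I_F$ by $I_F-I_A$ in the denominator of Eq.~(\ref{CS}) and under the square root in Eq.~(\ref{bound}). For example, the Standard Model with gauginos and higgsinos has, for $SU(2)_L$, $I_F=9$, $I_S=1/2$ and $\nu=13/2$. The bound is then $s\le96\pi\Lambda^2/(13g)$, whatever the gaugino Yukawa couplings are.

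\section{WW scattering}

\subsection{The origin of the anomalous terms}

The four diagrams for $W^aW^b\to\widetilde W^c\g$ in Section 2 of Ref.~\cite{Ferr} form the complete tree amplitude of a theory in our class. It has gauge group $SU(2)$, one scalar doublet and a wino triplet, with $Y=0$, $Q=0$ and $H_V=1$. The coupling is gauge invariant, but $\D_{JAB}=-2R_{Ja}(\Theta_a)_{BA}$ does not vanish.

For a doublet $|n_a\cdot\Theta_cn_b|=\frac g2|\epsilon_{abc}|$, so that $|\D|=g|\epsilon_{abc}|/\sqrt2$ for two longitudinal bosons. Summing the last line of Eq.~(\ref{E2}) over the gravitino helicities $\pm1/2$ gives
\begin{equation}
\sum|\M|^2\to g^2|\epsilon_{abc}|^2\,\frac{tu}{\Lambda^4}=g^2|\epsilon_{abc}|^2\,\frac{-t(s+t)}{3M_P^2\mg^2}.
\end{equation}
This is the structure (\ref{anom}). It is a real property of that model, and it signals that the Goldstone bosons have no fermionic partners. The model has $\nu=-1/2$ and saturates the improved form of Eq.~(\ref{CS}). The improved bound, $s\le24\sqrt2\,\pi\Lambda^2/g$, is therefore attained.

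We also see why scalar exchange could not help. On two Goldstone directions, $\D$ involves $Q$ only through $Qn_a$, that is, through the vertex $\psi_\mu\chi W^{a\mu}$. If this vertex is absent, $\D$ keeps the above value for any Yukawa couplings and any additional scalars.

In the mass eigenstate calculation of Ref.~\cite{Ferr}, the Higgs--higgsino--gravitino vertex is kept while $Qn_a=0$. Then $(\delta_aQ)n_a=-Q\Theta_an_a\neq0$, and Eq.~(\ref{G}) gives an amplitude of order $gE^3/(m_W\Lambda^2)$. Its square is the term in $s^3/(m_W^2\mg^2)$ found there. The missing vertex is the one included in Ref.~\cite{LOP}.

\subsection{The remaining linear growth in the basis of mass eigenstates}

Suppose now that Eqs.~(\ref{cond}) hold. As in Ref.~\cite{LOP}, we take $\mg$ much smaller than the soft masses, so that the remainder in Eq.~(\ref{master}) can be neglected. At order $E$, the $2\to2$ amplitudes are matrix elements, in the massless theory, of
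\begin{equation}
\tfrac12\Fs^a\chi\cdot\ms R_a+\tfrac12\chi\cdot U''(\varphi,\varphi),
\label{O72}
\end{equation}
where $U''$ is the Hessian of $U$ at $v$. Let $w$ be the unit flavour vector of the outgoing fermion, and $n_1,n_2$ the Goldstone wave functions of the longitudinal bosons. We give the amplitudes for gravitino helicity $+1/2$, up to phases.

Two longitudinal bosons generate the gauge field $A^a=-i(k_1-k_2)(n_1\cdot\Theta_an_2)/s$, for which $\Fs^a=2(n_1\cdot\Theta_an_2)[\slashed k_1,\slashed k_2]/s$. We use $\langle p|[\slashed k_1,\slashed k_2]|3\rangle=(u-t)\langle p3\rangle$ and add the contact term. The result is
\begin{equation}
\M_{LL}=\frac{\sqrt s}{\Lambda^2}\;w\cdot\left[\frac{u-t}{s}\,(n_1\cdot\Theta_an_2)\,\ms R_a+U''(n_1,n_2)\right].
\label{LL}
\end{equation}

For a transverse boson $a$ and a longitudinal one, $\Fs^a$ is the external field and contributes for one helicity only. The field $\chi$ is generated by the Yukawa coupling, and equals $(\slashed p-\slashed k_1)|3]\,\bar Y(n_2)\bar w/t$. Since $|\langle p1\rangle^2[p3]|=|t|\sqrt s$, we get
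\begin{equation}
|\M_{TL}|=\frac{\sqrt{2s}}{\Lambda^2}\,\left|(\ms R_a)\cdot\bar Y(n_2)\bar w\right| .
\label{TL}
\end{equation}

For two transverse bosons no scalar enters, and $\chi\cdot\ms R_a$ is an adjoint fermion. The diagrams are those of gluon fusion. From the result of Ref.~\cite{BBB}, the sum over the vector helicities is
\begin{equation}
\sum|\M_{TT}|^2=\frac{4\,|f_{abc}\,w\cdot\ms R_c|^2}{\Lambda^4}\,\frac{t^2+u^2}{s}.
\label{TT}
\end{equation}
Eqs.~(\ref{LL})--(\ref{TT}) hold for any gauge group and any pattern of symmetry breaking.

In the MSSM, with gaugino masses $M_a$, Eqs.~(\ref{PU}) and (\ref{mult}) give
\begin{equation}
\chi\cdot\ms R_a=-\frac i{\sqrt2}M_a\lambda^a,\qquad
\chi\cdot U=\frac1{\sqrt2}M_aD_a\lambda^a-\psi_I\frac{\partial(V-V_{susy})}{\partial z_I},
\end{equation}
in agreement with the goldstino Lagrangian of \cite{LW,LOP}. The soft Higgs potential is quadratic and does not contribute to $U''$.

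The charged Goldstone boson is $G^+=\sin\beta\,H_u^+-\cos\beta\,H_d^{-*}$. For the generators of $W^3$ and $B$, with $g_a=g$ and $g'$, this implies
\[
n_1\cdot\Theta_an_2=-\tfrac i2g_a,\qquad D_a\supset-\tfrac12g_a\cos2\beta\;G^+G^- .
\]
In Eq.~(\ref{TL}), the coupling $\sqrt2g\,\lambda^az^\dagger\mathsf t_a\psi$ connects a transverse $W^+$ to the pair $H_d^-,\widetilde H_d^0$, and a transverse $W^-$ to the pair $H_u^+,\widetilde H_u^0$.

Let $N$ be the neutralino mixing matrix in the basis $(\widetilde B,\widetilde W^3,\widetilde H_d^0,\widetilde H_u^0)$, so that $w_j=N^*_{ij}$. Let $\theta$ be the angle between the $W^+$ and the gravitino. For $W^+W^-\to\widetilde\chi^0_i\g$, with the polarization of the $W^+$ listed first, we find
\begin{equation}
\begin{aligned}
\M_{LL}&=\frac{\sqrt s}{2\sqrt2\,\Lambda^2}\left(gM_2N^*_{i2}+g'M_1N^*_{i1}\right)(\cos\theta-\cos2\beta),\\
|\M_{TL}|&=\frac{\sqrt s}{\Lambda^2}\,g\,|M_2N_{i3}|\cos\beta,\qquad
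|\M_{LT}|=\frac{\sqrt s}{\Lambda^2}\,g\,|M_2N_{i4}|\sin\beta,\\
\sum|\M_{TT}|^2&=\frac s{\Lambda^4}\,g^2|M_2N_{i2}|^2(1+\cos^2\theta).
\end{aligned}
\label{pol}
\end{equation}
The amplitudes for helicity $-1/2$ are the conjugate ones, with $W^+$ and $W^-$ exchanged. The sum over all polarizations is then
\begin{align}
\sum|\M_i|^2=\frac{s}{3M_P^2\mg^2}\Big\{&2g^2|M_2|^2\left[|N_{i2}|^2(1+\cos^2\theta)+|N_{i3}|^2\cos^2\beta+|N_{i4}|^2\sin^2\beta\right]\nonumber\\
&+\tfrac14\left|gM_2N^*_{i2}+g'M_1N^*_{i1}\right|^2(\cos^2\theta+\cos^22\beta)\Big\}.
\label{mssm}
\end{align}
This holds for any ratio of $m_W$ to the soft masses, and for complex parameters.

As a check, we divide by $9$ to average over the initial states, and compare with Ref.~\cite{LOP}. For $m_W\ll m_{susy}$ the neutralinos are $\widetilde B$, $\widetilde W^3$ and $(\widetilde H^0_d\pm\widetilde H^0_u)/\sqrt2$, and we recover their Eq.~(37). The wino, for instance, gives
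\[
\frac{g^2M_2^2\,s}{108M_P^2\mg^2}\left(8+9\cos^2\theta+\cos^22\beta\right).
\]
For $m_{susy}\ll m_W$ and $\tan\beta=1$, the neutralinos are a higgsino, the photino and two equal mixtures of zino and higgsino. We then recover their Eq.~(36).

Finally, statement (ii) allows a non supersymmetric quartic term $\delta\,(H_u^\dagger H_u)^2$, which is often used to mimic the stop corrections to the Higgs mass. By Eq.~(\ref{LL}) it only adds $-2\delta\,\langle H_u^0\rangle\sin^2\!\beta\,N^*_{i4}\sqrt s/\Lambda^2$ to $\M_{LL}$. The growth of WW scattering remains linear, and the hard breaking shows up first in the $2\to3$ amplitudes.

\section{Conclusions and outlook}

We have determined which connected renormalizable gauge theories can emit a massive gravitino with no enhancement from longitudinal states. The cancellation of the terms in $E^4$ and $E^3$ is equivalent to the gauge invariance of the coupling. The cancellation of the terms in $E^2$ is equivalent to the supersymmetry of the field content and of the gauge and Yukawa couplings. The five point amplitudes fix the quartic potential. The good behaviour found in the MSSM \cite{LOP} is thus shared only by softly broken supersymmetric theories, in any vacuum.

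The growth reported in \cite{Ferr} is the general behaviour of a theory with an incomplete multiplet, and is not caused by the W mass. Eq.~(\ref{sumrule}) shows that, when the Dynkin indices do not match, no choice of Yukawa couplings removes it. Eq.~(\ref{bound}) then limits the energy up to which the theory can be used.

Our results concern tree amplitudes with one gravitino, and couplings of dimension at most five. They fix the coupling up to the constant $\kappa$, whose relation to Newton's constant involves amplitudes with more gravitinos \cite{GK}. It would be interesting to combine the two analyses, and to extend the classification to operators of higher dimension.

\appendix
\section{Field equations and the divergence of the current}

The Lagrangian (\ref{lag}) gives
\begin{equation}
\begin{aligned}
&D^2\phi_A=-\partial_AV-\tfrac12\left(\chi\cdot Y_A\chi+\chi^\dagger\cdot\bar Y_A\chi^\dagger\right),\\
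&i\bar\sigma^\mu D_\mu\chi=\bar\ms(\phi)\chi^\dagger,\qquad i\sigma^\mu D_\mu\chi^\dagger=\ms(\phi)\chi,\\
&D_\mu F^{a\mu\nu}=-j^{a\nu},\qquad j^{a\nu}=D^\nu\phi\cdot\Theta_a\phi+i\chi^\dagger\bar\sigma^\nu T_a\chi .
\end{aligned}
\end{equation}
By Eq.~(\ref{inv}) both terms of $S^\mu$ are gauge invariant, so the derivative can be distributed covariantly. We use $\sigma^\nu\bar\sigma^\mu D_\mu D_\nu=D^2-\frac12\Fs^a\Theta_a$. The Bianchi identity also gives $(D_\mu\Fs^a)\sigma^\mu=-2\sigma^\nu D^\mu F^a_{\mu\nu}=2j^a_\nu\sigma^\nu$. Hence
\begin{align}
\partial_\mu\left(\sigma^\nu\bar\sigma^\mu\chi\cdot QD_\nu\phi\right)&=-i\sigma^\nu\chi^\dagger\cdot\bar\ms(\phi)QD_\nu\phi+\chi\cdot QD^2\phi-\tfrac12\Fs^a\chi\cdot Q\Theta_a\phi,\\
\partial_\mu\left(\tfrac i2\Fs^a\sigma^\mu\chi^\dagger\cdot R_a\right)&=ij^a_\nu\,\sigma^\nu\chi^\dagger\cdot R_a+\tfrac12\Fs^a\chi\cdot\ms(\phi)R_a .
\end{align}
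We add the two lines and collect the terms by their field content.

The terms with $\Fs^a$ give the $\A$ term of $\Delta$, and $\frac12\Fs^a\chi\cdot\ms R_a$.

The scalar equation gives $-\chi\cdot Q\nabla V$, the $\W$ term, and $-\frac12Q_{LA}\bar Y_{AJK}\chi_L(\chi^\dagger_J\chi_K^\dagger)$. By the Fierz identity
\[
(\sigma^\nu\chi_J^\dagger)(\chi_K^\dagger\bar\sigma_\nu\chi_L)=-2\chi_L(\chi_J^\dagger\chi_K^\dagger),
\]
the fermionic part of $j^a_\nu$ adds $2R_{Ja}(T_a)_{KL}\,\chi_L(\chi_J^\dagger\chi^\dagger_K)$. Symmetrizing in $J$ and $K$ produces the $\C$ term.

The remaining terms are $-i\sigma^\nu\chi^\dagger_J$ times
\begin{equation}
\left[\bar\ms(\phi)QD_\nu\phi-R_a\,(D_\nu\phi\cdot\Theta_a\phi)\right]_J=D_\nu P_J+\tfrac12\D_{JAB}\,\phi_AD_\nu\phi_B .
\end{equation}
This gives the $\D$ term, together with
\begin{equation}
-i\sigma^\nu\chi^\dagger\cdot D_\nu P=-i\partial_\nu\left(\sigma^\nu\chi^\dagger\cdot P\right)+\chi\cdot\ms(\phi)P .
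\end{equation}
The sum of all these contributions is Eq.~(\ref{div}).

\end{document}
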